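\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\AVT}{\mathit{AVT}}
\newcommand{\CVT}{\mathit{CVT}}
\newcommand{\ZFC}{\mathit{ZFC}}
\newcommand{\ZF}{\mathit{ZF}}
\newcommand{\SLP}{\mathit{SLP}}
\newcommand{\Par}{\mathit{Par}}
\newcommand{\itp}{\mathit{int}}

\title{An Intuitionistic Analysis as Strong as Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce an intuitionistic theory $\AVT$ of number sequences, in which the types of Bernini and Kachapova are replaced by variables over a directed preorder. Its main axioms are Kripke's schema, density and open data for lawless functionals, countable choice, bar induction and weak continuity. It has no variables for sets, species or ordinals.

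We prove that $\AVT$ is equiconsistent with $\ZFC$. Moreover, we give a translation under which a sentence of set theory is derivable in $\AVT$ if and only if it is a theorem of $\ZFC$. The two theories have the same provably recursive functions and, under the negative translation, the same $\Pi^1_3$ theorems. Consistency is proved with a single sheaf model for all types. This carries the justification of classical mathematics by principles for choice sequences from type theory to the whole of $\ZFC$.
\end{abstract}

\maketitle

\section{Introduction}

How much classical mathematics can be recovered from intuitionistic principles for choice sequences? Myhill \cite{myhill} reduced classical analysis to intuitionistic analysis with Kripke's schema. Bernini \cite{bernini} tried to reach type theory by means of lawless functionals of higher types, but Wendel \cite{wendel} derived a contradiction in his system. Kachapova \cite{kach} found a consistent version, $\SLP$, and proved it equiconsistent with a subsystem $TI$ of simple type theory. She used a separate Beth model for each finite set of types, and observed that their growing cardinalities prevented her from combining them.

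Zermelo--Fraenkel set theory is far stronger than these systems. It does have interpretations in intuitionistic \emph{set} theories, due to Friedman \cite{friedman} and Powell \cite{powell}. Those theories, however, postulate Power Set, Separation and Collection or Replacement, which are the very axioms to be justified.

Here we obtain all of $\ZFC$ from principles for sequences of natural numbers. We make two changes to the approach of \cite{bernini,kach}. First, a functional is just a number sequence, read as the sequence of its rows. Its type records which choice processes it depends on. Second, types become variables. We assume only that they form a directed preorder. The resulting theory is called $\AVT$, for \emph{analysis with variable types}. We prove the following.

\begin{itemize}
\item $\AVT$ and $\ZFC$ are equiconsistent, and they prove the same primitive recursive predicates to be bars. In particular, they have the same provably recursive functions (Theorem \ref{th:con}).
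\item There is a translation $\itp$ such that a sentence $\varphi$ of set theory is derivable in $\ZFC$ if and only if $\itp(\varphi)$ is derivable in $\AVT$ (Theorem \ref{th:main}).
\item Under the negative translation, with sets of numbers given by enumerations, $\AVT$ proves exactly the $\Pi^1_3$ theorems of $\ZFC$ (Theorem \ref{th:pi13}).
\end{itemize}

In the interpretation, Separation comes from Kripke's schema, Replacement from countable choice, and Power Set from open data.

Several ingredients are borrowed. Lawless functionals with values of a lower type, the type restriction in Kripke's schema and the coding of sets by enumerations come from \cite{bernini,kach}. Troelstra \cite{troelstra} proposed dividing the activity of the creating subject into levels in order to avoid a diagonal paradox; see also \cite{atten}. Lawlessness relative to a class of sequences was studied by Moschovakis \cite{mosch87}. Our model belongs to the family of sheaf models over categories of spaces developed by Fourman \cite{fourman} and by van der Hoeven and Moerdijk \cite{hm}. The verification of bar induction follows the usual topological argument \cite{mosch73}, and the compatibility of Kripke's schema with continuity is due to Krol' \cite{krol}. On the classical side we use the familiar fact that $\omega_1$ is inaccessible in $L$ if only countably many reals are constructible from each real; for this hypothesis in second-order arithmetic see \cite{ss}. Our contribution is to derive that situation from intuitionistic principles, and to construct a model in which all these principles hold together.

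Section 2 describes the spaces that we use and section 3 states the axioms. The model is defined in section 4, and the axioms are verified in sections 5--7. Sections 8 and 9 interpret $\ZFC$ in $\AVT$ through an intermediate classical theory. Section 10 shows that this interpretation is exact.

We use the following notation. The letters $x,y,z,i,n,s$ denote natural numbers and $\alpha,\beta,\gamma,\delta,\kappa,\rho$ denote sequences. We fix a primitive recursive bijective pairing $\langle x,y\rangle$. The $n$th \emph{row} of $\gamma$ is $(\gamma)_n=\lambda x.\gamma(\langle n,x\rangle)$. The code of the first $n$ values of $\alpha$ is $\bar\alpha(n)$, and $s*x$ is the finite sequence $s$ followed by $x$. We abbreviate
\[
\alpha=\beta\ \leftrightharpoons\ \forall x\,(\alpha(x)=\beta(x)),\qquad
\alpha=_n\beta\ \leftrightharpoons\ (\forall i<n)\,((\alpha)_i=(\beta)_i).
\]
Implication and equivalence are written $\supset$ and $\equiv$. Axioms are understood as their universal closures, with the usual restrictions on variables. Models are constructed in $\ZFC$.

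\section{Definitions}

\subsection{Stages and morphisms}

\begin{definition}
A \textbf{stage} is a topological space whose topology is given by a complete ultrametric. A \textbf{morphism} is a continuous open map between stages.
\end{definition}

For example, $D^\omega$ is a stage for every discrete set $D$, of any cardinality. For a finite sequence $e$ of elements of $D$, we denote by $[e]$ the set of its extensions in $D^\omega$.

\subsection{Facts about stages}

\begin{lemma}\label{lem:stages}
\mbox{}
\begin{enumerate}
\item Every open subset of a stage is a countable union of clopen sets. Every open cover of a stage is refined by a partition into clopen sets.
\item Stages are closed under closed subspaces, open subspaces, countable products and arbitrary disjoint sums.
\item The fibre product of two morphisms into $X$ is a stage, and its projections are morphisms. The same holds for countably many surjective morphisms into $X$, and then the projections are surjective.
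\end{enumerate}
\end{lemma}

\begin{proof}
1. In an ultrametric space the balls of radius $2^{-n}$ form a clopen partition. So the union of those contained in an open set $U$ is clopen, and these unions exhaust $U$. Given an open cover, consider the balls of radii $2^{-n}$, $n\in\omega$, that lie inside a member of the cover. The maximal ones form a partition.

2. An open subspace is a disjoint sum of balls. The other cases are standard.

3. The fibre product of the maps $f_i:Y_i\to X$ is closed in $\prod_iY_i$. Consider a basic open set given by open sets $U_i\subseteq Y_i$, $i\in F$, where $F$ is finite and contains $n$; in the binary case let $F$ contain both indices. Its projection to $Y_n$ is the open set $U_n\cap f_n^{-1}\bigl(\bigcap_{i\in F}f_i(U_i)\bigr)$. Surjectivity is clear.
\end{proof}

\section{Axiomatic theories $\AVT$ and $\AVT_0$}

The language has variables for numbers, variables for sequences, and variables $a,b,c,\ldots$ for \emph{types}. Numerical terms and functors (terms for sequences) are those of elementary analysis \cite[Section 3.6]{tvd}. They are built by primitive recursive functions, application, $\lambda$-abstraction and recursion. The atomic formulas are numerical equations and
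\[
a\leqslant b,\qquad \tau\in a,\qquad \Lambda_a(\tau),
\]
where $\tau$ is a functor.

A type is thought of as a stock of choice processes already under way. The formula $\alpha\in a$ says that $\alpha$ depends on no other processes. The formula $\Lambda_a(\gamma)$ says that $\gamma$ is a \emph{lawless functional over $a$}: its rows are chosen freely, one after another, among the sequences of type $a$.

Let $\Par(\varphi,a)$ be the conjunction of the formulas $\alpha\in a$ and $b\leqslant a$ for all sequence variables $\alpha$ and type variables $b$ free in $\varphi$. It replaces the side condition $sort(\varphi)\leqslant m$ of \cite{kach}. As in that paper, bound variables are not restricted.

The \emph{basic axioms} are those of intuitionistic predicate logic with equality for numbers, the successor axioms, the defining equations for terms, and induction for all formulas. The remaining axioms follow.

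\medskip
\noindent\textbf{Axioms for types.}
\begin{itemize}
\item[(T1)] $a\leqslant a$;\quad $a\leqslant b\wedge b\leqslant c\supset a\leqslant c$;\quad $\alpha\in a\wedge a\leqslant b\supset\alpha\in b$.
\item[(T2)] $\exists c\,(a\leqslant c\wedge b\leqslant c)$;\quad $\exists a\,(\alpha\in a)$.
\item[(T3)] $\alpha_1\in a\wedge\ldots\wedge\alpha_k\in a\supset\tau\in a$, where $\alpha_1,\ldots,\alpha_k$ $(k\geqslant0)$ are all the sequence variables of the functor $\tau$.
\item[(T4)] $\alpha=\beta\supset(\alpha\in a\supset\beta\in a)\wedge(\Lambda_a(\alpha)\supset\Lambda_a(\beta))$.
\end{itemize}

\noindent\textbf{Kripke's schema.}
\begin{itemize}
\item[(KS)] $\Par(\varphi,a)\supset(\exists\kappa\in a)\,\forall x\,[\varphi(x)\equiv\exists y\,(\kappa(\langle x,y\rangle)=1)]$.
\end{itemize}

\noindent\textbf{Choice axioms.}
\begin{itemize}
\item[(C1)] $\Par(\varphi,a)\wedge\forall x\exists y\,\varphi(x,y)\supset(\exists\alpha\in a)\,\forall x\,\varphi(x,\alpha(x))$.
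\item[(C2)] $\forall x\exists\alpha\,\varphi(x,\alpha)\supset\exists\beta\,\forall x\,\varphi(x,(\beta)_x)$.
\end{itemize}

\noindent\textbf{Axioms for lawless functionals} (range, density and open data).
\begin{itemize}
\item[(L1)] $\Lambda_a(\gamma)\supset(\gamma)_n\in a$.
\item[(L2)] $\alpha\in a\supset\exists\gamma\,(\Lambda_a(\gamma)\wedge\gamma=_n\alpha)$.
\item[(L3)] $\Par(\forall\gamma\,\varphi,a)\wedge\Lambda_a(\gamma)\wedge\varphi(\gamma)\supset\exists n\,\forall\delta\,[\Lambda_a(\delta)\wedge\delta=_n\gamma\supset\varphi(\delta)]$.
\end{itemize}

\noindent\textbf{Bar induction and weak continuity.}
\begin{itemize}
\item[(BI)] $\forall\alpha\exists n\,\varphi(\bar\alpha(n))\wedge\forall s\forall x\,[\varphi(s)\supset\varphi(s*x)]\wedge\forall s\,[\varphi(s)\supset\psi(s)]$

${}\wedge\forall s\,[\forall x\,\psi(s*x)\supset\psi(s)]\supset\psi(\langle\,\rangle)$.
\item[(WC)] $\forall\alpha\exists x\,\varphi(\alpha,x)\supset\forall\alpha\,\exists x\,\exists n\,\forall\beta\,[\bar\beta(n)=\bar\alpha(n)\supset\varphi(\beta,x)]$.
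\end{itemize}

The theory $\AVT$ has all these axioms. Its subtheory $\AVT_0$ omits (C1), (BI) and (WC). By (T4), every formula respects equality of sequences. By (T1) and (T2), every formula satisfies $\exists a\,\Par(\varphi,a)$, so Kripke's schema without type conditions is derivable.

The next lemma is the only way in which lawlessness enters the interpretation of set theory.

\begin{lemma}\label{lem:exhaust}
For every formula $A$ in which $\gamma$ is not free, $\AVT_0$ derives
\[
\Par(A,a)\wedge\Lambda_a(\gamma)\wedge\alpha\in a\wedge[\exists i\,(\alpha=(\gamma)_i)\supset A]\supset A.
\]
\end{lemma}

\begin{proof}
Let $\varphi(\gamma)$ be the formula in square brackets, and take $n$ from (L3). By (L1), (T3) and induction there is $\beta\in a$ with $\beta=_n\gamma$ and $(\beta)_n=\alpha$. By (L2) there is $\delta$ with $\Lambda_a(\delta)$ and $\delta=_{n+1}\beta$. Then $\varphi(\delta)$ holds and $\alpha=(\delta)_n$, which gives $A$.
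\end{proof}

For $A=\bot$ the lemma says that no sequence of type $a$ can differ from all rows of $\gamma$. The diagonal argument gives no contradiction. It shows only that $\gamma$ is not of type $a$.

\section{Sheaf model for the language of $\AVT$}

\subsection{Definition of the model $\mathcal M$}

A \textbf{value} at a stage $X$ is one of the following:
\begin{itemize}
\item for a number variable, a continuous map $X\to\omega$;
\item for a sequence variable, a continuous map $X\to\omega^\omega$;
\item for a type variable, a morphism from $X$ to some stage.
\end{itemize}
Terms and functors are evaluated pointwise. A morphism $f:Z\to X$ turns a value $v$ at $X$ into the value $vf$ at $Z$. When a formula with parameters at $X$ is considered at $Z$, its parameters are composed with $f$.

For a stage $Y$, let $D_Y$ be the set of all continuous maps $Y\to\omega^\omega$, with the discrete topology. Put
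\[
Y^+=Y\times D_Y^{\,\omega},
\]
and let $\pi:Y^+\to Y$ be the projection. Define a sequence $\gamma_Y$ at $Y^+$ by
\[
(\gamma_Y(y,d))_i=d(i)(y).
\]
Let $a:X\to Y$ be a type and $\gamma$ a sequence at $X$. A \textbf{chart} for $(a,\gamma)$ is a pair of morphisms $f:Z\to X$ and $g:Z\to Y^+$ such that
\[
af=\pi g,\qquad \gamma f=\gamma_Yg.
\]

\begin{definition}
For a formula $\varphi$ with parameters at $X$ we define an open set $\tv\varphi_X\subseteq X$.
\begin{enumerate}
\item $\tv{t=t'}$ is the clopen set where the two terms agree.
\item $\tv{\alpha\in a}$ is the union of the open sets $U$ such that $\alpha|U$ is constant on each fibre of $a|U$.
\item $\tv{b\leqslant a}$ is defined in the same way, with $b$ in place of $\alpha$.
\item $\tv{\Lambda_a(\gamma)}$ is the union of the images of $f$ over all charts $(f,g)$ for $(a,\gamma)$.
\item $\bot$, $\wedge$ and $\vee$ are interpreted by $\emptyset$, $\cap$ and $\cup$. The set $\tv{\varphi\supset\psi}$ is the interior of $(X\setminus\tv\varphi)\cup\tv\psi$.
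\item An \emph{instance over} $p\in X$ is a triple $(f,v,q)$, where $f:Z\to X$ is a morphism, $v$ is a value at $Z$ of the required sort, and $f(q)=p$. It is \emph{positive} if $q\in\tv{\varphi(v)}_Z$, and \emph{negative} otherwise.

The set $\tv{\exists v\,\varphi}$ consists of the points that have a positive instance. The set $\tv{\forall v\,\varphi}$ is the interior of the set of points that have no negative instance.
\end{enumerate}
A formula \textbf{holds in $\mathcal M$} if $\tv\varphi_X=X$ for every stage $X$ and all values of its parameters.
\end{definition}

The set $\tv{\exists v\,\varphi}$ is open because morphisms are open. Stages form a proper class, so the definition is a schema: it assigns a formula of set theory to each $\varphi$. The soundness results below are theorem schemata of $\ZFC$.

\subsection{Properties of the model}

\begin{lemma}\label{lem:pull}
For every morphism $h:X'\to X$ we have $\tv\varphi_{X'}=h^{-1}\tv\varphi_X$.
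\end{lemma}

\begin{proof}
We use induction on $\varphi$. For open $U\subseteq X'$, the map $\alpha h|U$ is constant on the fibres of $ah|U$ exactly when $\alpha|h(U)$ is constant on the fibres of $a|h(U)$. Since $h$ is continuous and open, this settles $\alpha\in a$, and likewise $b\leqslant a$. Equations are clear.

Let $p'\in X'$. A chart covering $p'$ gives a chart covering $h(p')$ by composition with $h$. A chart covering $h(p')$ gives one covering $p'$ by taking the fibre product with $h$. This settles $\Lambda$.

The connectives are preserved because $h^{-1}$ commutes with interiors.

For quantifiers, an instance over $p'$ gives by composition an instance over $h(p')$ of the same sign. Conversely, let $(f:Z\to X,v,q)$ be an instance over $h(p')$. The point $(p',q)$ of $X'\times_XZ$, with the pullback of $v$, gives an instance over $p'$. It has the same sign by the inductive hypothesis for the projection to $Z$. So the same signs occur over $p'$ and over $h(p')$.
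\end{proof}

In particular, truth values can be computed on open subspaces. To verify an implication, we may assume that its premise holds on all of $X$, and we may shrink $X$ around a given point. Values of number variables are locally constant. Hence numerical parameters may be assumed constant, and
\begin{equation}\label{eq:num}
\tv{\exists x\,\varphi}=\bigcup_{n\in\omega}\tv{\varphi(n)},\qquad
\tv{\forall x\,\varphi}=\operatorname{Int}\bigcap_{n\in\omega}\tv{\varphi(n)}.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $a:X\to Y$ be a type and $p\in\tv{\Par(\varphi,a)}$. Then $p$ has an open neighbourhood $U$ on which every parameter of $\varphi$ is the composite of $a|U:U\to a(U)$ with a value at the stage $a(U)$.
\end{lemma}

\begin{proof}
Choose $U$ so that every parameter $v$ is constant on the fibres of $a|U$, and write $v|U=v'\circ a|U$. The map $v'$ is continuous, since $(v')^{-1}(O)=a(U\cap v^{-1}(O))$. If $v$ is a type, then $v'$ is open, since $v'(O)=v(U\cap a^{-1}(O))$.
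\end{proof}

\begin{lemma}\label{lem:basic}
The basic axioms and \textup{(T1)--(T4)} hold in $\mathcal M$, and the rules of intuitionistic logic preserve this property.
\end{lemma}

\begin{proof}
The open sets form a Heyting algebra. For the quantifier axioms use instances with $f$ the identity. For the quantifier rules, suppose that $v$ is not free in $\psi$ and that $\psi\supset\varphi(v)$ holds in $\mathcal M$. By Lemma \ref{lem:pull}, every instance over a point of $\tv\psi$ is positive, so $\psi\supset\forall v\,\varphi$ holds. The rule for $\exists$ is dual.

The successor axioms and defining equations hold pointwise, and induction follows from (\ref{eq:num}). The equality axioms and (T4) follow by restricting to the open set where the two values agree. Axioms (T1) and (T3) are immediate. Both parts of (T2) are witnessed by the identity morphism of $X$.
\end{proof}

\section{Kripke's schema and choice axioms in the model $\mathcal M$}

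\begin{theorem}\label{th:choice}
The axioms \textup{(KS)}, \textup{(C1)} and \textup{(C2)} hold in $\mathcal M$.
\end{theorem}

\begin{proof}
(KS). By Lemma \ref{lem:descent} we may assume that the parameters come from the stage $Y_0=a(X)$. For every $x\in\omega$ write
\[
\tv{\varphi(x)}_{Y_0}=\bigcup_{y\in\omega}C_{x,y}
\]
with $C_{x,y}$ clopen. Let $\kappa'(\langle x,y\rangle)$ be the characteristic function of $C_{x,y}$. The required equivalence holds for $\kappa'$ on $Y_0$. By Lemma \ref{lem:pull} it holds on $X$ for $\kappa=\kappa'a$, and $\kappa$ has type $a$.

(C1). Pass to $Y_0$ in the same way. The premise holds on $Y_0$ by Lemma \ref{lem:pull}. So for each $x$ the sets $\tv{\varphi(x,y)}_{Y_0}$, $y\in\omega$, cover $Y_0$. Refine this cover by a clopen partition, and on each piece let $\alpha'(x)$ be a suitable $y$. Take $\alpha=\alpha'a$.

(C2). Assume the premise holds on $X$, and fix $n$. For each point of $X$ choose a positive instance of $\exists\alpha\,\varphi(n,\alpha)$, and restrict its domain to the open set where $\varphi(n,\alpha)$ holds. The disjoint sum of these domains gives a surjective morphism $f_n:Y_n\to X$ and a sequence $\alpha_n$ at $Y_n$ with $\tv{\varphi(n,\alpha_n)}=Y_n$.

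Let $Z$ be the fibre product of all the $f_n$, with projections $r_n$. Define $\beta$ at $Z$ by $(\beta)_n=\alpha_nr_n$. By Lemmas \ref{lem:stages} and \ref{lem:pull}, $\forall x\,\varphi(x,(\beta)_x)$ holds on $Z$, and $Z\to X$ is a surjective morphism.
\end{proof}

\section{Axioms for lawless functionals in the model $\mathcal M$}

\begin{theorem}\label{th:lawless}
The axioms \textup{(L1)--(L3)} hold in $\mathcal M$.
\end{theorem}

\begin{proof}
Let $a:X\to Y$ be the type in question.

(L1). On each open subset of $Y^+$ where $d(n)$ is fixed, $(\gamma_Y)_n$ depends only on $y$. So $(\gamma_Y)_n\in\pi$ holds on $Y^+$. Now apply Lemma \ref{lem:pull} to both morphisms of a chart.

(L2). Let $p\in\tv{\alpha\in a}$. Near $p$ we have $\alpha=\alpha'a$, where $\alpha'$ is continuous on a clopen neighbourhood of $a(p)$. Extend $\alpha'$ by zero to $Y$, and let $U$ be an open neighbourhood of $p$ on which $\alpha=\alpha'a$. Put
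\[
e=\langle(\alpha')_0,\ldots,(\alpha')_{n-1}\rangle,\qquad Z=U\times[e],\qquad g(u,d)=(a(u),d).
\]
Regard $Z$ as a stage over $X$ by the first projection, and put $\gamma=\gamma_Yg$. The chart $(\mathrm{id}_Z,g)$ shows that $\Lambda_a(\gamma)$ holds on $Z$. Clearly $\gamma=_n\alpha$ holds on $Z$ too.

(L3). Let $p$ satisfy the premise. By Lemma \ref{lem:descent} we may assume that the parameters of $\varphi$ other than $\gamma$ come from $Y_0=a(X)$. Let $O$ be the truth value of $\varphi(\gamma_Y)$ at the open subspace $Y_0\times D_Y^{\,\omega}$ of $Y^+$.

Suppose that $h:W\to X$ is a morphism, $\delta$ is a sequence at $W$, and $(f,g)$ is a chart for $(ah,\delta)$. Then $f$ and $g$ pull back the respective parameters to the same values. By Lemma \ref{lem:pull},
\begin{equation}\label{eq:chart}
f^{-1}\tv{\varphi(\delta)}_W=g^{-1}(O).
\end{equation}

Take a chart $(f,g)$ for $(a,\gamma)$ and a point $z$ with $f(z)=p$. By (\ref{eq:chart}), $g(z)=(y,d)$ belongs to $O$. Choose an open $V\ni y$ and a number $n$ such that $V\times[d|n]\subseteq O$. Put
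\[
U=f\bigl(g^{-1}(V\times[d|n])\bigr).
\]
This is an open neighbourhood of $p$. On $U$ the map $a$ takes values in $V$, and $(\gamma)_i=d(i)a$ for $i<n$.

It remains to prove the following: if $h:W\to U$ is a morphism and $\Lambda_a(\delta)\wedge\delta=_n\gamma$ holds on $W$, then $\varphi(\delta)$ holds on $W$.

Let $w\in W$. Take a chart $(f',g')$ for $(ah,\delta)$, with domain $Z'$, that covers $w$. After shrinking $Z'$ we may assume that $g'$ maps into $V\times[e]$ for some $e$ of length $n$. For $i<n$ we have on $Z'$
\[
e(i)\pi g'=(\delta)_if'=(\gamma)_ihf'=d(i)ahf'=d(i)\pi g'.
\]
Let $g''$ be $g'$ followed by the homeomorphism $V\times[e]\to V\times[d|n]$ that replaces the first $n$ entries. The displayed equations give $\gamma_Yg''=\gamma_Yg'$, and clearly $\pi g''=\pi g'$. So $(f',g'')$ is also a chart for $(ah,\delta)$. The image of $g''$ lies in $O$, and hence $w\in\tv{\varphi(\delta)}$ by (\ref{eq:chart}).
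\end{proof}

\section{Other intuitionistic principles in the model $\mathcal M$}

\subsection{Bar induction}

\begin{theorem}\label{th:bi}
\textup{(BI)} holds in $\mathcal M$.
\end{theorem}

\begin{proof}
Assume the premises hold on $X$, and fix a complete metric on $X$. Suppose $p_0\notin\tv{\psi(s_0)}$, where $s_0$ is the empty sequence.

If $p_k\notin\tv{\psi(s_k)}$, then $p_k\notin\tv{\forall x\,\psi(s_k*x)}$. By (\ref{eq:num}) there are $s_{k+1}=s_k*x$ and a point $p_{k+1}\notin\tv{\psi(s_{k+1})}$ within distance $2^{-k}$ of $p_k$.

Let $p$ be the limit of the points $p_k$, and let $\alpha$ be the constant value $\bigcup_ks_k$. By the first premise, $p\in\tv{\varphi(s_m)}$ for some $m$. So for large $k$,
\[
p_k\in\tv{\varphi(s_m)}\subseteq\tv{\varphi(s_k)}\subseteq\tv{\psi(s_k)}.
\]
This is a contradiction.
\end{proof}

\subsection{Weak continuity}

\begin{theorem}\label{th:wc}
\textup{(WC)} holds in $\mathcal M$.
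\end{theorem}

\begin{proof}
Assume the premise holds on $X$. Let $\alpha$ be a sequence at $X$, and suppose that a point $p$ belongs to none of the sets
\[
\tv{\forall\beta\,[\bar\beta(n)=\bar\alpha(n)\supset\varphi(\beta,x)]},\qquad x,n\in\omega.
\]
We combine all the counterexamples into one sequence.

The formula $\bar\beta(n)=\bar\alpha(n)$ has a clopen truth value. So for all $x,n$ there are a morphism $Y_{x,n}\to X$, a sequence $\beta_{x,n}$ at $Y_{x,n}$ and a point $q_{x,n}\in Y_{x,n}$ such that:
\begin{itemize}
\item $\bar\beta_{x,n}(n)=\bar\alpha(n)$ on all of $Y_{x,n}$;
\item $q_{x,n}\notin\tv{\varphi(\beta_{x,n},x)}$;
\item the image $p_{x,n}$ of $q_{x,n}$ in $X$ is within distance $2^{-n}$ of $p$.
\end{itemize}
Let $Y_n$ be the disjoint sum of $X$ and all $Y_{x,n}$, $x\in\omega$. It has a surjective morphism to $X$. Let $\beta_n$ equal $\alpha$ on the summand $X$ and $\beta_{x,n}$ on $Y_{x,n}$.

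Let $Z$ be the fibre product of the $Y_n$ over $X$, with projections $r_n:Z\to Y_n$ and $r:Z\to X$. On the stage $Z\times2^\omega$ define
\[
\beta(z,t)=
\begin{cases}
\beta_n(r_n(z))&\text{if }t\in[0^n1],\\
\alpha(r(z))&\text{if }t=0^\omega.
\end{cases}
\]
The $m$th coordinate of $\beta$ equals that of $\alpha r$ on $Z\times[0^{m+1}]$. It is also continuous on each of the remaining clopen sets $Z\times[0^n1]$, $n\leqslant m$. Thus $\beta$ is continuous.

Let $z_\infty\in Z$ have every coordinate equal to $p$ in the summand $X$. By the premise, $(z_\infty,0^\omega)\in\tv{\varphi(\beta,x)}$ for some $x$. Let $z_n\in Z$ have $n$th coordinate $q_{x,n}$, and all other coordinates $p_{x,n}$ in the summand $X$. The points $(z_n,0^n10^\omega)$ converge to $(z_\infty,0^\omega)$, so one of them belongs to $\tv{\varphi(\beta,x)}$.

On $Z\times[0^n1]$ the sequence $\beta$ is the pullback of $\beta_n$ along a morphism over $X$. Lemma \ref{lem:pull} now gives $q_{x,n}\in\tv{\varphi(\beta_{x,n},x)}$, a contradiction.
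\end{proof}

Lemma \ref{lem:basic} and Theorems \ref{th:choice}, \ref{th:lawless}, \ref{th:bi} and \ref{th:wc} together give the following.

\begin{theorem}[Soundness for $\AVT$]\label{th:sound}
If $\AVT\vdash\varphi$, then $\ZFC$ proves that $\varphi$ holds in $\mathcal M$.
\end{theorem}

The theory $\AVT$ is incompatible with classical logic, since (WC) refutes $\forall\alpha\,(\alpha=\lambda x.0\vee\neg\,\alpha=\lambda x.0)$.

\section{Intuitionistic theory $\AVT_0$ and classical theory $\CVT$}

\subsection{Theory $\CVT$}

The language of $\CVT$ is that of $\AVT$ without $\Lambda$, and its logic is classical. It has the basic axioms, (T1)--(T3), (KS), and the following two.
\begin{itemize}
\item[(Col)] $\forall x\exists\alpha\,\varphi(x,\alpha)\supset\exists\beta\,\forall x\exists z\,\varphi(x,(\beta)_z)$.
\item[(En)] $\exists\gamma\,\forall\alpha\,[\alpha\in a\supset\exists i\,(\alpha=(\gamma)_i)]$.
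\end{itemize}

\subsection{Interpretation of $\CVT$ in $\AVT_0$}

We use the negative translation in the form given by Friedman \cite{friedmanA}. Let $\rho$ be a fresh sequence variable, and let $A$ be a formula with no free variable other than $\rho$. Write $\neg_A\psi$ for $\psi\supset A$. The formula $\varphi^A$ is obtained from $\varphi$ as follows:
\begin{itemize}
\item replace $\bot$ by $A$;
\item put $\neg_A\neg_A$ before atomic formulas, disjunctions and existential formulas;
\item restrict all type quantifiers to types $a$ with $\rho\in a$.
\end{itemize}
Every $\varphi^A$ is \emph{stable}: the implication $\neg_A\neg_A\varphi^A\supset\varphi^A$ is derivable. When proving a stable formula, we may drop $\neg_A\neg_A$ from any hypothesis.

By (T3), the sequence $\lambda x.0$ belongs to every type. So for $A=\bot$ and $\rho=\lambda x.0$ we obtain, up to equivalence, the ordinary negative translation. We denote it by $\varphi^-$.

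\begin{theorem}\label{th:neg}
If $\CVT$ derives a sentence $\varphi$, then $\AVT_0$ derives $\varphi^A$ and $\varphi^-$.
\end{theorem}

\begin{proof}
The restricted range of types is inhabited by (T2). So stability gives the translation of classical logic as usual. Induction translates to induction. The other basic axioms and (T1)--(T3) directly imply their translations.

(KS). The conclusion is stable, so we may assume $\Par(\varphi,a)$ itself. Since $\rho\in a$, we have $\Par(\varphi^A,a)$. By (KS) there is $\kappa\in a$ with
\[
\varphi^A(x)\equiv\exists y\,(\kappa(\langle x,y\rangle)=1).
\]
The translation of the right-hand side is then equivalent to $\neg_A\neg_A\varphi^A(x)$, and hence to $\varphi^A(x)$.

(Col). By Kripke's schema choose $\kappa$ with
\[
\exists\alpha\,\varphi^A(x,\alpha)\equiv\exists y\,(\kappa(\langle x,y\rangle)=1).
\]
Numerical equality is decidable. So for every $z=\langle x,y\rangle$ there is $\alpha$ such that $\kappa(z)=1\supset\varphi^A(x,\alpha)$. By (C2) there is $\beta$ with
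\[
\forall x\,[\exists\alpha\,\varphi^A(x,\alpha)\supset\exists z\,\varphi^A(x,(\beta)_z)].
\]
Putting $\neg_A\neg_A$ on both sides of this implication gives the translation of (Col).

(En). Let $\rho\in a$. By (L2) there is $\gamma$ with $\Lambda_a(\gamma)$. For $\alpha\in a$, Lemma \ref{lem:exhaust} gives $\neg_A\neg_A\exists i\,(\alpha=(\gamma)_i)$. The equality $\alpha=(\gamma)_i$ implies its own translation, so the translation of (En) follows.
\end{proof}

\section{Interpretation of $\ZFC$ in $\CVT$}

\subsection{Sets of numbers}

We interpret second-order arithmetic in $\CVT$ by letting a sequence $\kappa$ stand for the set
\[
E(\kappa)=\{x\mid\exists y\,(\kappa(\langle x,y\rangle)=1)\}.
\]
We denote such sets by $P,Q,R$. A set \emph{has type $a$} if it equals $E(\kappa)$ for some $\kappa\in a$. An \emph{extended formula} is a formula of second-order arithmetic that may also contain type variables, free or bound, and the predicate ``$P$ has type $a$''. The truth of an extended formula does not depend on the enumerations chosen for its set parameters.

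\begin{lemma}\label{lem:sets}
The following are derivable in $\CVT$.
\begin{enumerate}
\item Any finitely many sets have a common type.
\item If the set parameters of an extended formula $\varphi$ have type $a$, and $\varphi$ has no type parameter other than $a$, then $\{x\mid\varphi(x)\}$ has type $a$.
\item Induction, comprehension and the countable choice schema hold for extended formulas.
\item For every $a$ there is a set $Q$ whose rows include all sets of type $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from (T1) and (T2). For part 2, choose enumerations of type $a$ for the parameters and apply (KS).

In part 3, induction is an axiom and comprehension is Kripke's schema. Suppose $\forall x\exists P\,\varphi(x,P)$. By (Col) there is $\beta$ such that every $x$ has a least $z$ with $\varphi(x,E((\beta)_z))$. By comprehension, the sets so chosen are the rows of a single set.

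Part 4 follows from (En) and comprehension.
\end{proof}

\subsection{The power set axiom}

Let $\ZF^-$ be $\ZF$ without Power Set, formulated with Collection. We use two standard facts.

\begin{itemize}
\item[(F1)] In second-order arithmetic with full comprehension and the countable choice schema, the well-founded trees on $\omega$, taken up to bisimulation, satisfy $\ZF^-$ and ``every set is countable''. The subsets of $\omega$ in this interpretation correspond definably to the original sets. See \cite{zbierski} and \cite[Section VII.3]{simpson}.
\item[(F2)] In $\ZF^-$, for every $P\subseteq\omega$, the class $L[P]$ satisfies $\ZF^-$ and Choice, and has a well-ordering uniformly definable from $P$. This is the part of G\"odel's argument \cite[Chapter 13]{jech} that does not need Power Set.
\end{itemize}

In (F1), Separation, Collection and $\in$-induction for a formula follow from comprehension and choice for its translation. By Lemma \ref{lem:sets}.3 they therefore also hold for formulas that mention types. For the rest of this section we work in the resulting universe of sets.

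\begin{theorem}\label{th:L}
For every axiom of $\ZFC$, the theory $\CVT$ proves that it holds in $L[P]$ for all $P\subseteq\omega$.
\end{theorem}

\begin{proof}
By (F2), only Power Set needs proof. Let $u\in L_\eta[P]$, where $\eta$ is infinite. Choose a bijection $e:\omega\to L_\eta[P]$, and put
\[
R=\{\langle i,j\rangle\mid e(i)\in e(j)\}.
\]
The map $e$ is the transitive collapse of $R$, so it is definable from $R$. Take a common type $a$ of $P$ and $R$.

We claim that $e^{-1}(v)$ has type $a$ whenever $v\in L[P]$ and $v\subseteq L_\eta[P]$. Otherwise, let $v$ be the least counterexample in the well-ordering of $L[P]$. Then $e^{-1}(v)$ is defined by an extended formula whose only parameters are $P$, $R$ and $a$. By Lemma \ref{lem:sets}.2 it has type $a$, a contradiction.

By Lemma \ref{lem:sets}.4, all these sets $e^{-1}(v)$ occur among the rows of one set. So, by Replacement and Separation, the subsets of $u$ that lie in $L[P]$ form a set. This set is contained in some $L_\zeta[P]$ with $\zeta\geqslant\eta$, and is definable over it. Hence it belongs to $L[P]$.
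\end{proof}

\subsection{The translation $\itp$}

Theorem \ref{th:L} already interprets $\ZFC$, but that interpretation also makes $V=L$ true. We modify it so that nothing beyond $\ZFC$ is derivable.

Let $H_a$ be the class of sets coded by a well-founded tree of type $a$. Call a set $u$ \emph{lawlike} if
\[
\forall a\,(\forall v\in H_a)\,(u\subseteq v\supset u\in H_a).
\]
Let $W$ be the class of sets $u$ such that all members of the transitive closure of $\{u\}$ are lawlike. It is a transitive class. Let $W_\eta$ consist of its members of rank less than $\eta$. Let $\sigma$ be the following sentence:
\begin{quote}
each $W_\eta$ is a set; every subset of $W_\eta$ definable with parameters over $(W_\eta,\in)$ belongs to $W$; and Choice holds in $W$.
\end{quote}
Define the class $N$ to be $W$ if $\sigma$ holds, and $L$ otherwise.

\begin{lemma}\label{lem:N}
$\CVT$ proves that each axiom of $\ZFC$ holds in $N$.
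\end{lemma}

\begin{proof}
By Theorem \ref{th:L} we may assume $\sigma$. Then $W$ contains every $W_\eta$ and, by induction, every ordinal. The sets $W_\eta$ form a continuous increasing hierarchy with union $W$. The reflection argument, which needs only Replacement, shows that any given formula is absolute between $W$ and arbitrarily large $W_\eta$. So the definability clause of $\sigma$ gives Separation in $W$.

Pairing, Union and Power Set follow by separating from a sufficiently large $W_\eta$. For Collection, bound the ranks of the witnesses by Collection in the surrounding universe. Extensionality, Foundation and Infinity are immediate, and Choice is part of $\sigma$.
\end{proof}

\begin{definition}
For a sentence $\varphi$ of set theory, let $\varphi^N$ be the sentence of $\CVT$ saying that $\varphi$ holds in $N$. We put
\[
\itp(\varphi)=(\varphi^N)^-.
\]
\end{definition}

The translation $\itp$ commutes with $\bot$, $\wedge$ and $\supset$.

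\section{Comparison of theories $\AVT$ and $\ZFC$}

\subsection{The strengths of theories $\AVT_0$ and $\AVT$}

\begin{theorem}\label{th:con}
\mbox{}
\begin{enumerate}
\item The theories $\AVT_0$, $\AVT$ and $\ZFC$ are equiconsistent.
\item They derive the same sentences $\forall\alpha\exists n\,B(\bar\alpha(n))$ with $B$ primitive recursive. In particular, they derive the same $\Pi^0_2$ sentences.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Theorems \ref{th:L} and \ref{th:neg}, a contradiction in $\ZFC$ gives one in $\AVT_0$. By Theorem \ref{th:sound} at the one-point stage, a contradiction in $\AVT$ gives one in $\ZFC$.

2. If $\AVT$ derives the sentence, apply Theorem \ref{th:sound} and (\ref{eq:num}) at the one-point stage to obtain a proof in $\ZFC$.

Conversely, suppose that $\ZFC$ derives it. Then $\CVT$ proves that the tree of finite sequences with no initial segment in $B$ has an ordinal rank function in $L$. So this tree has no infinite path. The graph of every sequence is a set by Kripke's schema. Hence $\CVT\vdash\forall\alpha\exists n\,B(\bar\alpha(n))$.

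Apply Theorem \ref{th:neg} with $A=\exists n\,B(\bar\rho(n))$, and substitute $\rho$ for $\alpha$. We get
\[
\AVT_0\vdash\neg_A\neg_A\exists n\,\neg_A\neg_AB(\bar\rho(n)).
\]
Since $\forall n\,\neg_AB(\bar\rho(n))$ is logically valid, $A$ follows.

Finally, $\forall x\exists y\,C(x,y)$ is equivalent to $\forall\alpha\exists n\,[n>0\wedge C(\alpha(0),n-1)]$.
\end{proof}

For example, $\AVT_0$ proves the consistency of $\SLP$, of simple type theory and of Zermelo set theory.

\subsection{The classical part of the model $\mathcal M$}

In this subsection $M$ is a countable transitive model of a sufficiently large finite part of $\ZFC$. Stages, morphisms and truth values are computed in $M$. Each application involves only finitely many formulas. We show that $M$ can be recovered from the negative formulas that hold in $\mathcal M$.

Let $X$ be a nonempty stage, and let $\mathcal D$ be a class of morphisms into $X$ with nonempty domains. Call $\mathcal D$ \emph{dense} if for every morphism $f$ into $X$ with nonempty domain there is a morphism $g$ with $fg\in\mathcal D$. Since $M$ is countable, we can construct a chain of nonempty stages and morphisms
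\[
X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots
\]
that meets every dense class definable over $M$: if $\mathcal D$ is such a class of morphisms into $X_k$, then some composite $X_m\to X_k$ belongs to $\mathcal D$.

A formula with parameters at $X_k$ \emph{holds eventually} if its truth value is all of $X_m$ for some $m\geqslant k$. Let $\mathcal S$ be the classical structure whose three sorts are the direct limits of the collections of values at the $X_k$. An atomic formula is true in $\mathcal S$ if it holds eventually. By density, each value of a number variable is eventually constant. So the numbers of $\mathcal S$ are the standard ones.

\begin{lemma}\label{lem:truth}
A formula $\varphi$ of $\CVT$, with parameters, is true in $\mathcal S$ if and only if $\varphi^-$ holds eventually.
\end{lemma}

\begin{proof}
For an open set $U\subseteq X_k$, the morphisms whose image is contained in $U$ or disjoint from $U$ form a dense class. So for every $\psi$, exactly one of $\psi$ and $\neg\psi$ holds eventually. This settles atomic formulas, $\bot$, $\wedge$ and $\supset$. The negative translations of $\vee$ and $\exists$ are equivalent to those of their classical definitions, so only $\forall$ remains.

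If $\forall v\,\varphi^-$ holds eventually, so does $\varphi^-(v)$ for every $v$ in $\mathcal S$. Otherwise its truth value is empty at some $X_k$, and hence at every nonempty stage $Y$ over $X_k$. Thus there are a morphism $Z\to Y$ and a value $v$ with $\tv{\varphi^-(v)}\neq Z$. Since $\varphi^-$ is stable, $\tv{\neg\varphi^-(v)}$ is nonempty, and we may restrict $Z$ to this set. By density, $\neg\varphi^-(v)$ holds on some $X_m$ for some $v$. Now apply the inductive hypothesis.
\end{proof}

For a type $a:X_k\to Y$, let $G_a$ consist of the open subsets of $Y$ in $M$ that contain the image of some $X_m$. It is a filter on the poset of nonempty open subsets of $Y$. This filter is generic over $M$. Indeed, images of morphisms are open, so the morphisms that $a$ sends into a member of a given dense subset of the poset form a dense class.

We write $G_k$ for the filter of the identity of $X_k$. Then $M[G_a]\subseteq M[G_k]\subseteq M[G_{k+1}]$.

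\begin{lemma}\label{lem:recover}
\mbox{}
\begin{enumerate}
\item The subsets of $\omega$ that have type $a$ in $\mathcal S$ are exactly those in $M[G_a]$. Hence the sets of numbers of $\mathcal S$ are exactly those in $\bigcup_kM[G_k]$.
\item In $\mathcal S$ the class $N$ is $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $\mathcal S\models\kappa\in a$. By density, at some stage we have $\kappa=\kappa'a$, where $\kappa'\in M$ is continuous on a member of $G_a$. Then $x\in E(\kappa)$ if and only if $\tv{\kappa'(\langle x,y\rangle)=1}\in G_a$ for some $y$. So $E(\kappa)\in M[G_a]$.

Conversely, let $P\subseteq\omega$ belong to $M[G_a]$, with name $\dot P$. Let $U_x$ be the union of the conditions that force $x\in\dot P$. As in the proof of (KS), choose in $M$ a sequence $\kappa'$ at $Y$ with
\[
U_x=\bigcup_y\tv{\kappa'(\langle x,y\rangle)=1}.
\]
By genericity, the union of a family of open sets in $M$ belongs to $G_a$ if and only if some member of the family does. Hence $E(\kappa'a)=P$.

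2. A tree in $M[G_a]$ has either a rank function or an infinite path in that model. So $\mathcal S$ is correct about well-foundedness, and we identify its set codes with the sets they code. By part 1, $H_a$ consists of the hereditarily countable sets of $M[G_a]$. In particular, the rank of every set of $\mathcal S$ is an ordinal of $M$.

Let $v=V_\eta^M$ with $\eta$ infinite. The projections $Y\times v^\omega\times v^\omega\to Y$ show, by density, that some $X_m$ has a morphism to $v^\omega\times v^\omega$. Let $a_1$ and $a_2$ be its two components. The filters $G_{a_1}$ and $G_{a_2}$ are mutually generic collapses of $v$ to $\omega$. By the intersection property of mutually generic extensions \cite{solovay},
\begin{equation}\label{eq:mutual}
v\in H_{a_1}\cap H_{a_2},\qquad M[G_{a_1}]\cap M[G_{a_2}]=M.
\end{equation}

Thus every member of $M$ is a set of $\mathcal S$. If $u\in M$ is a subset of a member of $H_a$, then $u$ is hereditarily countable in $M[G_a]$. So the members of $M$ are lawlike, and $M\subseteq W$.

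We prove $W\subseteq M$ by $\in$-induction. Let $u\in W$ and $u\subseteq M$. Then $u\subseteq v=V_\eta^M$ for some infinite $\eta$. Since $u$ is lawlike, (\ref{eq:mutual}) gives $u\in H_{a_1}\cap H_{a_2}\subseteq M$.

So $W=M$ and $W_\eta=V_\eta^M$. Therefore $\sigma$ is true in $\mathcal S$, and $N=M$.
\end{proof}

\subsection{Exactness of the interpretation}

\begin{theorem}\label{th:main}
For every sentence $\varphi$ of set theory,
\[
\ZFC\vdash\varphi\quad\Leftrightarrow\quad\AVT_0\vdash\itp(\varphi)\quad\Leftrightarrow\quad\AVT\vdash\itp(\varphi).
\]
\end{theorem}

\begin{proof}
If $\ZFC\vdash\varphi$, then $\AVT_0\vdash\itp(\varphi)$ by Lemma \ref{lem:N} and Theorem \ref{th:neg}. Hence also $\AVT\vdash\itp(\varphi)$.

Suppose $\AVT\vdash\itp(\varphi)$, and argue in $\ZFC$. By reflection, take a countable transitive $M$ that agrees with the universe about $\varphi$. Choose it to satisfy the finitely many axioms needed for the soundness of this derivation and for Lemmas \ref{lem:truth} and \ref{lem:recover}. By Theorem \ref{th:sound} in $M$, the sentence $(\varphi^N)^-$ holds on $X_0$. By Lemma \ref{lem:truth}, $\mathcal S\models\varphi^N$. By Lemma \ref{lem:recover}, $M\models\varphi$. So $\varphi$ is true.
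\end{proof}

Consequently, for every set $\Gamma$ of sentences, the theories $\ZFC+\Gamma$ and $\AVT+\itp(\Gamma)$ are equiconsistent. This applies in particular to large cardinal axioms.

In the last theorem, formulas of second-order arithmetic are read as in section 9.1. Set variables range over all enumerated sets, with no restriction to an inner model.

\begin{theorem}\label{th:pi13}
For every $\Pi^1_3$ sentence $\varphi$,
\[
\ZFC\vdash\varphi\quad\Leftrightarrow\quad\AVT_0\vdash\varphi^-\quad\Leftrightarrow\quad\AVT\vdash\varphi^-.
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be $\forall P\exists Q\,\psi(P,Q)$, where $\psi$ is $\Pi^1_1$.

Suppose $\ZFC\vdash\varphi$, and argue in $\CVT$. Given $P$, Theorem \ref{th:L} provides $Q\in L[P]$ such that $\psi(P,Q)$ holds in $L[P]$. The tree associated with $\psi(P,Q)$ then has a rank function, so $\psi(P,Q)$ is true. Thus $\CVT\vdash\varphi$, and $\AVT_0\vdash\varphi^-$ by Theorem \ref{th:neg}.

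Suppose $\AVT\vdash\varphi^-$. Choose $M$ as in the previous proof, so that $\mathcal S\models\varphi$. Let $P\in M$. By Lemma \ref{lem:recover}.1, there are $k$ and $Q\in M[G_k]$ such that $\psi(P,Q)$ holds in $\mathcal S$, and hence in $M[G_k]$. By Shoenfield's theorem \cite[Chapter 25]{jech}, $\Sigma^1_2$ formulas are absolute between $M$ and its generic extensions. So $M\models\exists Q\,\psi(P,Q)$. Therefore $M\models\varphi$, and $\varphi$ is true.
\end{proof}

For instance, $\AVT_0$ derives the negative translation of Borel determinacy, a $\Pi^1_3$ theorem of $\ZFC$ that is not provable in Zermelo set theory \cite{friedmanB}.

\section{Discussion}

We have shown that principles for choice sequences suffice to interpret $\ZFC$ exactly, once their types are made variable. The growth of cardinalities noted in \cite{kach} causes no difficulty in $\mathcal M$. Its quantifiers range over stages of all sizes, but each truth value is an open subset of the stage that carries the parameters.

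The strength comes from combining the axioms. Without (L1)--(L3), all types can be identified, and what remains is ordinary intuitionistic analysis with Kripke's schema. Without (C2) and (WC), the soundness proof uses only open subspaces, binary fibre products and the spaces $U\times D_Y^{\,\omega}$. The stages in $V_{\omega+\omega}$ then give a set model, so $\ZFC$ proves the consistency of that fragment.

The theory $\AVT$ is not literally an extension of $\SLP$. The creating subject enters only through Kripke's schema, because a decidable operator $\vdash_z\varphi$ with arbitrary sequence parameters would contradict (WC). We also do not postulate decidable equality of lawless functionals, which the interpretation does not need. Finally, (KS) is impredicative and our model uses classical reasoning, as in \cite{kach}. The results say what an intuitionist who accepts $\AVT_0$ is committed to; they do not decide whether those axioms should be accepted. We leave open whether $\AVT$ has the disjunction property.

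\end{document}
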